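\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Wb}{\overline{W}}
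\newcommand{\ct}{\mathfrak{c}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\RGamma}{\mathrm{R}\Gamma}
\newcommand{\MCor}{\mathrm{\underline{M}Cor}}
\newcommand{\mCor}{\mathrm{mCor}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{Blow-up invariance from cube invariance and finite transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koizumi proved that the cohomology of a sheaf on $\QQ$-modulus pairs over a perfect field is invariant under blow-ups inside the modulus, assuming cube invariance, an affine vanishing property, and left continuity.
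We show that affine vanishing is unnecessary, and that without left continuity the invariance still holds up to an arbitrarily small increase of the modulus.
Our theorem applies to unbounded complexes over any finite-dimensional noetherian base, and it uses transfers only along correspondences which are finite over the total space.
For integral moduli, it gives a positive answer to a question of Kahn-Miyazaki-Saito-Yamazaki up to adding the reduced divisor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The motives with modulus of Kahn-Miyazaki-Saito-Yamazaki \cite{KMSY1,KMSY3} are designed for cohomology theories which are not $\Aff^1$-invariant.
They are built from \emph{modulus pairs} $\cX=(X,D_X)$ over a perfect field $k$, where the divisor $D_X$ bounds poles or ramification along the complement of the smooth scheme $X^\circ=X-|D_X|$.
Homotopies are parametrized by the cube $\bcube=(\PP^1,[\infty])$.

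Suppose that $\cX$ is \emph{log-smooth}, so that $X$ is smooth and $|D_X|$ has simple normal crossings.
By an \emph{SNC center} we mean a smooth closed subscheme $Z\subset|D_X|$ having simple normal crossings with $|D_X|$.
Its blow-up $\varphi$ gives a pair $\Bl_Z\cX=(\Bl_ZX,\varphi^*D_X)$, which is isomorphic to $\cX$ in the category $\MCor$ of modulus correspondences.
A sheaf $F$ on $\MCor$ therefore has the same sections on the two pairs.
For the cohomology of the induced Nisnevich sheaves $F_\cX$, the situation is less clear.

\begin{question}[{\cite[Question 2]{KMSY1}}]\label{question}
Let $F$ be a Nisnevich sheaf on $\MCor$ which is cube invariant, semipure, and has M-reciprocity.
Is $\RGamma(X,F_\cX)\to\RGamma(\Bl_ZX,F_{\Bl_Z\cX})$ an isomorphism?
\end{question}

The answer is positive for reduced $D_X$ by Binda-R\"ulling-Saito \cite[Theorem 2.12]{BRS}, and for differential forms in characteristic $0$ by Kelly-Miyazaki \cite{KeM}.
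R\"ulling-Saito \cite{RS} found a counterexample in positive characteristic.
Koizumi obtained a general criterion by working in the category $\MCor^\QQ$ of \cite{KoM}, where $D_X$ may have rational coefficients.

\begin{theorem}[Koizumi {\cite[Theorem 1.4]{Koi}}]\label{koizumi}
Let $F$ be a Nisnevich sheaf on $\MCor^\QQ$ with the following properties for all log-smooth $\cX$.
\begin{enumerate}
\item Cohomological cube invariance: $\RGamma(X,F_\cX)\simeq\RGamma(X\times\PP^1,F_{\cX\otimes\bcube})$.
\item Affine vanishing: $\mathrm{R}^i\pr_{1,*}F_{\cX\otimes(\Aff^1,E_1)\otimes\dots\otimes(\Aff^1,E_n)}=0$ for $i>0$ and all effective $E_j$.
\item Left continuity: $\colim_{r<1}F(X,rD_X)\simeq F(\cX)$.
\end{enumerate}
Then $\RGamma(X,F_\cX)$ is invariant under blow-ups along SNC centers.
\end{theorem}

Shiho \cite{Shi} proved blow-up invariance for Hodge-Witt sheaves in this framework.
Koizumi-Miyazaki-Saito \cite{KMS} impose it as an axiom, next to cube invariance, in their motivic homotopy theory over a general base, and they attach a theory satisfying both axioms to every reciprocity sheaf over $k$.

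In this paper we show that, for theories with transfers, cube invariance alone implies blow-up invariance up to an arbitrarily small change of the modulus.
Let $S$ be a noetherian scheme of finite dimension.
We write $\mCor_S$ for the category of log-smooth $\QQ$-modulus pairs over $S$ whose morphisms are the finite correspondences \emph{between the total spaces} which satisfy the modulus condition (\S\ref{pairs}).
Blow-ups are not inverted in this category.
We put $\cX_r=(X,rD_X)$ for $r\in\QQ_{>0}$.

\begin{definition}
A \emph{cohomology theory with finite transfers} over $S$ is a complex $K$ of additive presheaves of abelian groups on $\mCor_S$, possibly unbounded, which sends elementary Nisnevich squares to homotopy cartesian squares.
We say that $K$ is
\begin{enumerate}
\item \emph{cube invariant} if $K(\cX)\to K(\cX\otimes\bcube)$ is a quasi-isomorphism whenever $D_X$ has integral coefficients;
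\item \emph{left continuous} if $\colim_{r<1}K(\cX_r)\to K(\cX)$ is always a quasi-isomorphism;
\item \emph{right continuous} if $K(\cX)\to\holim_nK(\cX_{1+1/n})$ is always a quasi-isomorphism.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $K$ be a cube invariant cohomology theory with finite transfers over $S$.
Let $Z$ be an SNC center in $\cX\in\mCor_S$, and put
\[
\delta_r=\Cone\bigl(K(\cX_r)\to K(\Bl_Z\cX_r)\bigr).
\]
Then $\delta_r\to\delta_s$ is zero in the derived category for all $0<r<s$.
If $K$ is left continuous or right continuous, then $K(\cX)\to K(\Bl_Z\cX)$ is a quasi-isomorphism.
\end{theorem}

Even for sheaves over a perfect field, this has two consequences beyond Theorem \ref{koizumi}.

\begin{corollary}\label{corQ}
Theorem \ref{koizumi} holds without the affine vanishing property.
\end{corollary}

\begin{corollary}\label{corZ}
Let $F$ be a Nisnevich sheaf on $\MCor$ with cohomological cube invariance.
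Let $\varphi\colon(Y,D_Y)\to\cX$ be the blow-up of a log-smooth pair along an SNC center.
Then the map
\[
\mathrm{R}^i\varphi_*F_{(Y,D_Y)}\to\mathrm{R}^i\varphi_*F_{(Y,D_Y+|D_Y|)}
\]
is zero for all $i>0$.
\end{corollary}

Corollary \ref{corZ} involves no $\QQ$-divisors and no continuity.
It applies to every sheaf in Question \ref{question}, since these have cohomological cube invariance by Saito \cite[Theorem 9.3]{Sai}.
In \S\ref{sharp} we show, in every characteristic, that one cannot take $r=s$ in Theorem \ref{main}, and that neither the transfers nor the cube invariance can be omitted.
For arbitrary proper modifications of log-smooth pairs, we obtain the corresponding result only under resolution of singularities (Corollary \ref{modifications}).

The proof of Theorem \ref{koizumi} shows that certain higher direct images vanish, and it uses that $F$ lies in a single degree.
We replace this argument by a moving lemma over $\ZZ$: at the cost of a small loss in the modulus, a modulus correspondence to a suitable Hirzebruch surface can be made finite over the total space, and its action does not depend on how this is done.
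We apply this to the inverse of the blow-up of $\PP^2$ at a point.

Several ingredients come from earlier work.
The reduction to codimension $2$ is that of \cite{BRS,Koi}.
The covers $\theta_N$ of coprime degrees and the coordinate $w$ in \S\ref{moving} are taken from \cite[\S3]{Koi}.
Lemma \ref{tame} is a form of the tame Hasse-Arf theorem of \cite{KMS}, proved here without blow-up invariance.
Making cycles equidimensional by equations of high degree is a classical idea (see e.g.\ \cite{FL}), and valuation estimates like that of Lemma \ref{estimate} are used for polynomial homotopies in \cite{Mat}.

\subsection*{Conventions}
Smooth schemes are separated and of finite type over the base.
A \emph{coordinate} on $X$ is an \'etale morphism $(x_1,\dots,x_d)\colon X\to\Aff^d_S$.
Valuations are additive and of arbitrary rank.
Sheaf cohomology is Nisnevich cohomology.

\section{Preliminaries}

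\subsection{Finite correspondences}
Let $\Cor_S$ be the additive symmetric monoidal category of finite correspondences between smooth $S$-schemes \cite[\S9]{CD}.
If $S$ is regular, then $\Cor_S(X,Y)$ is free on the integral closed subschemes of $X\times_SY$ which are finite and surjective over a component of $X$.
There is a monoidal base change functor $\Cor_\ZZ\to\Cor_S$.
A finite locally free morphism $f$ of degree $N$ has a transpose ${}^tf$, compatible with base change, and $f\circ{}^tf=N$.
The support of a composite lies in the image of the fiber product of the two supports, and similarly for products and base changes.

\subsection{Modulus pairs}\label{pairs}
As in \cite{KMS}, a \emph{log-smooth $\QQ$-modulus pair} $\cX=(X,D_X)$ over $S$ consists of a smooth $S$-scheme $X$ and a $\QQ$-divisor which is Zariski locally of the form $\sum a_i\dv(x_i)$, for a coordinate $(x_i)$ and $a_i\in\QQ_{\geq0}$.
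From now on we just say \emph{pair}.
An SNC center is locally empty or of the form $\{x_1=\dots=x_n=0\}$ with $a_1>0$.
Schemes \'etale over $X$ carry the pullback of $D_X$.
We put $\cX\otimes\cY=(X\times_SY,\pr_1^*D_X+\pr_2^*D_Y)$ and $\bcube_a=(\PP^1,a[\infty])$.

We define $\mCor_S(\cX,\cY)$ to consist of the elements of $\Cor_S(X,Y)$ whose support $V$ satisfies $V\cap(X^\circ\times Y)\subset X^\circ\times Y^\circ$ and
\begin{equation}\label{modulus}
v(D_Y)\leq v(D_X)
\end{equation}
for every valuation ring $(R,v)$ and every $\Spec R\to V$ with generic point over $X^\circ$.
Such a morphism lifts along any proper surjection after extending $R$.
Hence the condition is stable under composition, products and base change.
If $V$ is integral, it suffices to check \eqref{modulus} for valuations of its function field, because it then says that a multiple of $D_X-D_Y$ is effective on the normalization of $V$.
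In particular, $\mCor_k$ is a subcategory of $\MCor^\QQ$.
For $r\leq s$, the identity of $X$ gives the \emph{canonical} morphism $\cX_s\to\cX_r$.

\begin{lemma}\label{kummer}
Suppose that $D_X=\sum a_i\dv(x_i)$ for a coordinate on $X$, and let $r<s$.
Then $\cX_s\to\cX_r$ factors in $\mCor_S$ through a pair $\cU$ with integral coefficients such that $U$ is finite over $X$.
The factorization is compatible with \'etale base change on $X$.
\end{lemma}

\begin{proof}
Let $f_N\colon U_N\to X$ be the base change of the coordinatewise $N$-th power map of $\Aff^d_S$.
For large $N$, the divisor $D_N=\lceil rf_N^*D_X\rceil$ is at most $sf_N^*D_X$.
The composite of ${}^tf_N\colon\cX_s\to(U_N,D_N)$ and $f_N\colon(U_N,D_N)\to\cX_r$ is $N^d$ times the canonical morphism.
Since $N^d$ and $(N+1)^d$ are coprime, we can take $\cU=(U_N,D_N)\sqcup(U_{N+1},D_{N+1})$.
\end{proof}

\subsection{Left continuous approximation}
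For a cohomology theory with finite transfers $K$, put
\[
K^-(\cX)=\colim_{r<1}K(\cX_r).
\]
This is a left continuous cohomology theory with finite transfers.
For $r<s$, the map $K(\cX_r)\to K(\cX_s)$ factors through $K^-(\cX_s)$.

\begin{lemma}\label{tame}
If $K$ is cube invariant, then $K^-(\cX)\to K^-(\cX\otimes\bcube_a)$ is a quasi-isomorphism for all $\cX\in\mCor_S$ and $0<a\leq1$.
\end{lemma}

\begin{proof}
Put $K'(\cX)=\colim_{r<1}K(\cX_r\otimes\bcube)$.
We first check that $K^-(\cX)\to K'(\cX)$ is a quasi-isomorphism.
By Mayer-Vietoris, we may assume that Lemma \ref{kummer} applies.
Then the transition maps between the cones of $K(\cX_r)\to K(\cX_r\otimes\bcube)$ factor through acyclic complexes, so their colimit is acyclic.

Let $G=\mathrm{H}^iK^-$.
The restrictions $i_0^*,i_1^*\colon G(\cX\otimes\bcube_a)\to G(\cX)$ factor through $\mathrm{H}^iK'(\cX)\simeq G(\cX)$, and so does the map $G(\cX\otimes\bcube_a)\to G(\cX\otimes\bcube_b)$ for $b>1$.
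Hence $i_0^*=i_1^*$, and the kernel of $i_0^*$ maps to zero in $G(\cX\otimes\bcube_b)$.

Take $N\geq3$ with $Na>1$, and consider the equation
\[
z^N-(1-\lambda)wz^{N-1}+\lambda z-\lambda w=0.
\]
Its coefficients generate $\cO(1,1)$ on $\PP^1_w\times\PP^1_\lambda$, so it defines a finite correspondence to $\PP^1_z$ over $\ZZ$.
Every root satisfies $v(z)\geq\min(0,v(w))+\min(0,v(\lambda))$.
We thus get a morphism $\Gamma\colon\bcube_a\otimes\bcube\to\bcube_a$.
At $\lambda=0$ it is $\Gamma_0=\mathrm{id}+(N-1)[0]$.
At $\lambda=1$ it is the transpose $\Gamma_1$ of $z\mapsto z^N+z$, which factors through the canonical morphism $\bcube_{Na}\to\bcube_a$.
If $\xi\in G(\cX\otimes\bcube_a)$ and $i_0^*\xi=0$, we conclude that $\xi=\Gamma_0^*\xi=\Gamma_1^*\xi=0$.
So $i_0^*$ is injective, and it is inverse to the pullback along the projection.
\end{proof}

\section{A moving lemma}\label{moving}

In this section $S=\Spec\ZZ$.
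We fix an additive presheaf $G$ on $\mCor_\ZZ$ such that
\begin{equation}\label{inv}
G(\cW)\xrightarrow{\sim}G(\cW\otimes\bcube_a)\qquad\text{for all $\cW$ and all $0<a\leq1$.}
\end{equation}
A pair $\cW$ is \emph{ample} if $W$ is connected and projective over $\ZZ$, and $|D_W|$ is the support of an ample effective divisor.
All pairs in the rest of this section are ample.

\subsection{Strict correspondences}
A \emph{correspondence} $\alpha\colon\cW\dashrightarrow\cY$ is an element of $\Cor_\ZZ(W^\circ,Y^\circ)$.
Let $L$ be the function field of $W$, let $\Wb$ be the normalization of $W$ in an algebraic closure $\overline{L}$, and let $\Wb^\circ=\Spec A$ be the inverse image of $W^\circ$.
Since $L$ has characteristic $0$, a correspondence is the same as a Galois invariant finite sum $\sum n_p[p]$ of morphisms $p\colon\Wb^\circ\to Y^\circ$, which we call \emph{points}.
By functoriality of the pullback of relative cycles, composition is given by
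\begin{equation}\label{comp}
\Bigl(\sum n_p[p]\Bigr)\circ\Bigl(\sum n'_q[q]\Bigr)=\sum n_pn'_q[p\circ\overline{q}],
\end{equation}
where $\overline{q}$ is any lift of $q$ to $\Wb^\circ$.

Every valuation $v$ of $\overline{L}$ has a center on $W$, and $p$ extends to a morphism from its valuation ring to $Y$.
We put $\mu(p)=v(p^*D_Y)$, regarded as a function of $v$.
We say that $p$ is
\begin{itemize}
\item \emph{admissible} if $\mu(p)\leq v(D_W)$ for all $v$;
\item \emph{strict} if there is a rational $\varepsilon>0$ with $\mu(p)\leq(1-\varepsilon)v(D_W)$ for all $v$;
\item \emph{finite} if it extends to a morphism $\Wb\to Y$.
\end{itemize}
A correspondence has one of these properties if all its points do.
The finite admissible correspondences are exactly the morphisms of $\mCor_\ZZ$.
The argument of \S\ref{pairs}, applied to closures in $W\times Y$, shows that a composite of admissible correspondences is admissible, and strict if one factor is strict.

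A \emph{homotopy} from $\alpha_0$ to $\alpha_1$ is a \emph{strict} correspondence $\cW\otimes\bcube\dashrightarrow\cY$ which restricts to $\alpha_i$ at $\lambda=i$, where $\lambda$ is the coordinate of $\bcube$.
If $H$ joins $\alpha_0$ to $\alpha_1$ and $H'$ joins $\alpha_1$ to $\alpha_2$, then $H+H'-\alpha_1\circ\pr_1$ joins $\alpha_0$ to $\alpha_2$.
Thus homotopy is an equivalence relation on strict correspondences.
It is compatible with sums and with composition with admissible correspondences.
By \eqref{inv}, the two ends of a finite homotopy induce the same map on $G$.

\begin{definition}
A pair $\cY$ is \emph{movable} if the following hold for every $\cW$.
\begin{enumerate}
\item[(M1)] Every strict correspondence $\cW\dashrightarrow\cY$ is homotopic to a finite one.
\item[(M2)] Homotopic finite strict correspondences induce the same map $G(\cY)\to G(\cW)$.
\end{enumerate}
\end{definition}

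\subsection{Hirzebruch surfaces}
For $n\geq0$, let $\pi\colon H_n\to\PP^1$ be the total space of $\cO(n)$, completed by a section $E$ at infinity.
We write points of $H_n-E$ as $[x:y:u]$ with weights $(1,1,n)$, and put $D_0=\{x=0\}$ and $D_\infty=\{y=0\}$.
For rational numbers $a,c>0$ and $b\geq0$, we have an ample pair
\[
\cH_n(a,b,c)=(H_n,aD_0+bD_\infty+cE).
\]
For example, $\cH_0(a,0,c)\simeq\bcube_a\otimes\bcube_c$, with $\pi$ the first projection.
A point $p$ of $\cH_n(a,b,c)$ is \emph{semifinite} if $\pi\circ p$ extends to $\Wb\to\PP^1$.

\begin{proposition}\label{movable}
Suppose that $n=m+m'$ with integers $m,m'\geq0$ such that $cm\leq a$ and $cm'\leq b$.
Then $\cY=\cH_n(a,b,c)$ is movable.
\end{proposition}

Put $t=y/x$ and $w=u/(x^my^{m'})$.
Then $Y^\circ=\Spec\ZZ[t^{\pm1},w]$ if $b>0$, and $Y^\circ=\Spec\ZZ[t,w]$ if $b=0$.
Let $h_0,h_\infty,h_E$ be the values of $v$ on the pullbacks of $D_0,D_\infty,E$ by a point $p$.
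If $b=0$, then $m'=0$ and all terms involving $h_\infty$ are to be omitted.
We have $h_E=\max(0,-v(w)-mh_0-m'h_\infty)$, and so
\begin{equation}\label{mu}
\begin{aligned}
\mu(p)&=ah_0+bh_\infty+ch_E\\
&=\max\bigl\{ah_0+bh_\infty,\ (a-cm)h_0+(b-cm')h_\infty-c\,v(w)\bigr\}.
\end{aligned}
\end{equation}

We use two moves.
Move I changes $u$ and fixes $[x:y]$; it makes semifinite points finite.
Move II changes $t$ and fixes $w$; it makes arbitrary points semifinite.
To treat them together, we use the following notation.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&\text{Case I}&\text{Case II}\\ \hline
\text{points $p$ considered}&\text{semifinite}&\text{all}\\
\text{\emph{good} means}&\text{finite}&\text{semifinite}\\
\cB&(\PP^1,a\{x=0\}+b\{y=0\})&\bcube_c\\
\eta\colon Y^\circ\to B^\circ&\pi&w\\
C_p&\Wb\times_{\PP^1}H_n&\Wb\times\PP^1\\
O&\{u=0\}&\{x=y\}\\
\Sigma&E&\{x=0\},\text{ and }\{y=0\}\text{ if }b>0\\
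z&x^n/u&x/(x-y)\\
\omega_N&(x^n/u)^N+(y^n/u)^{N+1}&z^N(1-z)^N
\end{array}
\]
In both cases, $C_p$ is a $\PP^1$-bundle over $\Wb$, in which $O$ and the components of $\Sigma$ are disjoint sections.
We identify the sections of $C_p-\Sigma$ over $\Wb^\circ$ with the points $q$ such that $\eta(q)=\eta(p)$.
Let $o_p$ be the point given by $O$.
Over $\Wb^\circ$, the function $z$ is a coordinate on the affine line $C_p-O$, and it vanishes on a component of $\Sigma$.
Over all of $\Wb$, the function $\omega_N$ is defined on $C_p-O$, vanishes to order $\geq N$ along $\Sigma$, and is nonconstant on every fiber.
By \eqref{mu}, we have
\begin{equation}\label{eta}
v(\eta(p)^*D_B)\leq\mu(p).
\end{equation}

A \emph{test function} is a polynomial $f\in1+zA[z]$ which is invertible on $\Sigma|_{\Wb^\circ}$.
It factors as $\prod(1-q_jz)$ with $q_j\in A$, so its divisor $\langle f\rangle$ is a formal sum of points, including the poles at $o_p$.
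We have $\langle fg\rangle=\langle f\rangle+\langle g\rangle$.
By this factorization, $\langle f\rangle$ commutes with the pullbacks in \eqref{comp}.
The test function $f_p=1-z/z(p)$ has divisor $[p]-[o_p]$.

Locally on $\Wb$, we can write any $f\in A[z]$ as a polynomial in an affine coordinate of $C_p-O$.
Its coefficients generate a fractional ideal $\ct(f)$ on $\Wb$, the \emph{content}, which does not depend on the coordinate.
We call $f$ \emph{regular} if $\ct(f)$ is invertible.
This means that, locally, a scalar multiple of $f$ has coefficients in $\cO_{\Wb}$ and is nonzero on every fiber.
The content is multiplicative on regular functions.

If $f$ is a regular test function, its zeros lie in a closed subscheme of $C_p$ which is finite over $\Wb$.
They extend to sections because $\Wb$ is normal, so all points of $\langle f\rangle$ are good.
The point $o_p$ is also good.
Conversely, $f_p$ is regular if $p$ is good.

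By a \emph{boundary divisor} we mean an effective Cartier divisor on $W$ supported in $|D_W|$.

\begin{lemma}\label{estimate}
Let $p$ be strict and let $\Delta$ be a boundary divisor.
The following holds for all large $N$.
If $g\in A[z]$ vanishes to order $\geq N$ along $\Sigma$ and $\ct(g)\subset\cO(\Delta)$, then $f_p+g$ is a test function, and all points of $\langle f_p+g\rangle+[o_p]$ are strict.
\end{lemma}

\begin{proof}
The functions $f_p+g$ and $f_p$ agree on $\Sigma$, which gives the first assertion.
Let $\Sigma'$ be a component of $\Sigma$.
The value $f_p|_{\Sigma'}$ is $1$, except for $\Sigma'=\{y=0\}$ in Case II.
There it is $t(p)$, and $v(t(p))\leq v(D_W)/b$.
Hence there is a constant $C\geq0$, independent of $v$, $N$ and $g$, with $v(\Delta)+v(f_p|_{\Sigma'})\leq Cv(D_W)$.

Near the center of $v$, take an affine coordinate $\zeta$ of $C_p-O$ vanishing on $\Sigma'$.
Put $h(q)=v(q^*\Sigma')=\max(0,v(\zeta(q)))$, so that $h(o_p)=0$.
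We have
\[
\frac{f_p+g}{f_p|_{\Sigma'}}=1-\frac{\zeta}{\zeta(p)}+\sum_{j\geq N}g_j\zeta^j,\qquad v(g_j)\geq-Cv(D_W).
\]
If $h(q)>h(p)+Cv(D_W)/N$, then at $q$ every term except the first has positive valuation, so $q$ is not a zero.
Now use the first line of \eqref{mu} in Case I.
In Case II use the second line, which is nondecreasing in $h_0$ and $h_\infty$ with slopes at most $a$ and $b$.
For every zero $q$, and for $q=o_p$, we get
\[
\mu(q)\leq\mu(p)+(a+b+c)\,Cv(D_W)/N.\qedhere
\]
\end{proof}

Let $\alpha=\sum n_p[p]$ be a strict correspondence, semifinite in Case I.
Since $\cW$ is ample, there is a boundary divisor $\Delta$ such that $\cO(\Delta)$ contains all the $\ct(f_p)$ and is generated by global sections $\ell_1,\dots,\ell_j\in\cO(W^\circ)$.
We then say that $\Phi(T)=1+\sum\ell_iT^i$ is \emph{adapted} to $\alpha$.
For $N\geq2$, put
\[
g_p=f_p+\Phi(\omega_N)-1,\qquad M_N(\alpha)=\sum n_p\bigl(\langle g_p\rangle+[o_p]\bigr).
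\]
This sum is Galois invariant, so it is a correspondence.

\begin{lemma}\label{move}
The function $g_p$ has content $\cO(\Delta)$, so $M_N(\alpha)$ is good.
For large $N$, there is a homotopy from $\alpha$ to $M_N(\alpha)$, which is semifinite in Case I.
\end{lemma}

\begin{proof}
Multiply $g_p$ by a local equation of $\Delta$ and restrict to a fiber.
The contribution of $\Phi(\omega_N)-1$ is a nonconstant polynomial in $\omega_N$, so it has degree $\geq2$.
The contribution of $f_p$ has degree $\leq1$.
Their sum is therefore nonzero, which proves the first assertion.
For the homotopy, replace $g_p$ by $f_p+\lambda(\Phi(\omega_N)-1)$ and apply Lemma \ref{estimate} to $\cW\otimes\bcube$ and the divisor $\Delta+\{\lambda=\infty\}$.
\end{proof}

If $\alpha$ is already good, this homotopy need not be good.
We will correct it by a term which factors through a cube.
Put
\[
e=(a+b+c)/N,\qquad\cT=\bcube_e\otimes\cB,
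\]
and let $\rho$ be the coordinate of $\bcube_e$.
The data $C_p$, $z$ and $\omega_N$ depend only on $\eta(p)$, so the divisor $\langle1+\rho\,\omega_N\rangle$ defines a correspondence
\[
\Psi\colon\cT\dashrightarrow\cY.
\]
Its restriction to $\rho=0$ is zero.
It is good, since the fractional ideal $(1,\rho)$ is invertible on $\PP^1$.
As in the proof of Lemma \ref{estimate}, a zero $q$ of $1+\rho\,\omega_N$ satisfies $h(q)\leq\max(0,-v(\rho))/N$.
Hence $\Psi$ is admissible by \eqref{mu}.

\begin{lemma}\label{key}
Let $\alpha$ be good and strict, and let $\Phi$ be adapted to $\alpha$.
For large $N$, there is a strict correspondence $\beta\colon\cW\dashrightarrow\cT$ such that:
\begin{enumerate}
\item the $\rho$-coordinate of every point of $\beta$ extends to $\Wb\to\PP^1$, and $\beta$ is finite in Case I;
\item there is a good homotopy from $\alpha+\Psi\circ\beta$ to $M_N(\alpha)$.
\end{enumerate}
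\end{lemma}

\begin{proof}
First we make the contents of $f_p$ and $g_p$ equal.
Let $\Delta_0$ be an ample divisor with support $|D_W|$.
Let $W_p$ be the normalization of $W$ in the field of definition of $p$; it is finite over $W$.
As $p$ is good, $\ct(f_p)$ comes from an invertible fractional ideal on $W_p$.
This ideal contains $\cO$, and equals $\cO$ over $W^\circ$.
Choose $l$ such that the fractional ideals
\[
\ct(f_p)^{-1}(l\Delta_0)\text{ on }W_p\qquad\text{and}\qquad\cO(l\Delta_0-\Delta)\text{ on }W
\]
contain $\cO$ and are globally generated, for all points $p$ of $\alpha$.
Taking generating sections as the coefficients of $T,T^2,\dots$, we get polynomials $\Phi_p,\Phi'\in1+TA[T]$ respectively.
We choose $\Phi_p$ for one $p$ in each Galois orbit and conjugate it.
None of these choices depends on $N$.
The test functions
\[
F_0=f_p\,\Phi_p(\omega_N),\qquad F_1=g_p\,\Phi'(\omega_N)
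\]
both have content $\cO(l\Delta_0)$.

Take $N'$ larger than $N$ and than the degrees of all the $F_0$ and $F_1$.
Put
\[
F_\lambda=(1-\lambda)F_0+\lambda F_1+\lambda(1-\lambda)\,\omega_{N'}F_0.
\]
We claim that $F_\lambda$ has content $\cO(l\Delta_0+2\{\lambda=\infty\})$ over $\Wb\times\PP^1$.
Multiply by a local equation of this divisor, and restrict to the fiber over a point.
If $\lambda$ is $0$ or $1$ in the residue field, we get the nonzero restriction of $F_0$ or $F_1$.
At every other point, including those with $\lambda=\infty$, the last term is nonzero of degree $\geq N'$, and the other terms have smaller degree.
This proves the claim, so $F_\lambda$ is regular.

The difference $F_\lambda-f_p$ vanishes to order $\geq N$ along $\Sigma$.
Its content lies in the above ideal, which does not depend on $N$.
By Lemma \ref{estimate}, for large $N$ the sum $\sum n_p(\langle F_\lambda\rangle+[o_p])$ is a good homotopy
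\[
\text{from}\quad\alpha+\sum n_p\langle\Phi_p(\omega_N)\rangle\quad\text{to}\quad M_N(\alpha)+\sum n_p\langle\Phi'(\omega_N)\rangle.
\]

Factor $\Phi_p=\prod_j(1+\rho_{pj}T)$ over $A$.
The coefficients of $\Phi_p$ generate an invertible subsheaf of $\cO(l\Delta_0)$.
Hence each $\rho_{pj}$ extends to $\Wb\to\PP^1$, and $v(\rho_{pj})\geq-l\,v(\Delta_0)$.
By \eqref{comp},
\[
\sum n_p\langle\Phi_p(\omega_N)\rangle=\Psi\circ\beta_0,\qquad\text{where}\quad\beta_0=\sum_{p,j}n_p[(\rho_{pj},\eta(p))].
\]
Since $e\to0$ as $N\to\infty$, \eqref{eta} shows that $\beta_0$ is strict for large $N$.
It satisfies (1).
In the same way, $\Phi'$ gives a correspondence $\beta_1$.
Subtracting the constant good homotopy at $\Psi\circ\beta_1$, we see that $\beta=\beta_0-\beta_1$ satisfies (1) and (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{movable}]
Property (M1) follows from Lemma \ref{move}, used first in Case II and then in Case I.

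For (M2), we begin with an observation valid in both cases.
Let $H$ be a homotopy between good correspondences $\alpha_0$ and $\alpha_1$, semifinite in Case I.
Choose $\Phi$ adapted to $H$.
Its restriction to $\lambda=i$ is adapted to $\alpha_i$, and $M_N$ commutes with this restriction by \eqref{comp}.
Fix $N$ so large that $e<1$, that Lemma \ref{move} applies to $H$, and that Lemma \ref{key} applies to $\alpha_0$ and $\alpha_1$.
Then $M_N(H)$ is a good homotopy from $M_N(\alpha_0)$ to $M_N(\alpha_1)$.
So there are $\beta^0,\beta^1$ as in Lemma \ref{key}\,(1) such that
\begin{equation}\label{joined}
\alpha_0+\Psi\circ\beta^0\text{ and }\alpha_1+\Psi\circ\beta^1\text{ are joined by a good homotopy.}
\end{equation}

\emph{Step 1.}
In Case I, $\Psi$ and the $\beta^i$ are morphisms of $\mCor_\ZZ$.
Since $\Psi$ vanishes at $\rho=0$, \eqref{inv} gives $\Psi^*=0$.
By \eqref{joined}, two finite correspondences joined by a semifinite homotopy induce the same map on $G$.

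For a semifinite strict $\alpha$, we can therefore define $\alpha^*=\alpha'^*$, where $\alpha'$ is any finite correspondence joined to $\alpha$ by a semifinite homotopy.
Such an $\alpha'$ exists by Lemma \ref{move}.
This extends the usual action, is additive, and is invariant under semifinite homotopies.
If $\gamma$ is finite and admissible, then $(\alpha\circ\gamma)^*=\gamma^*\alpha^*$, as one sees by composing the homotopy with $\gamma\otimes\mathrm{id}_\bcube$.

\emph{Step 2.}
Now let $H$ be arbitrary.
By \eqref{joined} in Case II, it suffices to prove that $(\Psi\circ\beta)^*=0$ for every semifinite strict correspondence $\beta\colon\cW\dashrightarrow\cT=\cH_0(e,0,c)$.
Case I of Lemma \ref{move}, for the target $\cT$, gives a semifinite homotopy from $\beta$ to a finite strict $\beta'$.
Its composite with $\Psi$ is semifinite, because $1+\rho\,\omega_N$ is regular whenever $\rho$ extends to a morphism to $\PP^1$.
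Thus $(\Psi\circ\beta)^*=(\Psi\circ\beta')^*$.

Choose $s>1$ such that $se\leq1$ and $\beta'$ is admissible as a correspondence to $\cT_s$.
Then $\Psi\colon\cT_s\dashrightarrow\cY$ is strict and semifinite, so Step 1 defines $\Psi^*\colon G(\cY)\to G(\cT_s)$.
Its restriction to $\rho=0$ is zero, so $\Psi^*=0$ by \eqref{inv}.
Hence $(\Psi\circ\beta')^*=\beta'^*\Psi^*=0$.
\end{proof}

\subsection{The blow-up of the plane}
Fix $a>0$ and $b\geq0$, and put
\[
\cP=(\PP^2,a\{x=0\}+b\{y=0\}),\qquad\cH=\cH_1(a,b,a+b).
\]
Then $\cH$ is the blow-up of $\cP$ along $o=\{x=y=0\}$.
Let $\varphi\colon\cH\to\cP$ be the projection.

\begin{lemma}\label{H1}
The pair $\cH$ is movable.
\end{lemma}

\begin{proof}
Put $c=a+b$, and let $D$ be the modulus of $\cH$.
For $N\geq1$, put $m=\lfloor Na/c\rfloor$ and $m'=N-m$.
Then $Nb\leq cm'<Nb+c$, and $m'=0$ if $b=0$.
The pair $\cZ_N=\cH_N(Na,cm',c)$ is movable by Proposition \ref{movable}.
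The morphism
\[
\theta_N\colon H_N\to H_1,\qquad[x:y:u]\mapsto[x^N:y^N:u],
\]
is finite locally free of degree $N$.
Given $s>1$, the modulus of $\cZ_N$ lies between $\theta_N^*D$ and $s\,\theta_N^*D$ for large $N$.
We get morphisms ${}^t\theta_N\colon\cH_s\to\cZ_N$ and $\theta_N\colon\cZ_N\to\cH$, where $\cH_s=(H_1,sD)$.
The canonical morphism $\cH_s\to\cH$ equals
\[
\theta_{N+1}\circ{}^t\theta_{N+1}-\theta_N\circ{}^t\theta_N.
\]
A strict correspondence to $\cH$, in particular a homotopy, is also strict to $\cH_s$ for some $s>1$.
Composing it with the two transposes, we deduce (M1) and (M2) from the same properties of $\cZ_N$ and $\cZ_{N+1}$.
\end{proof}

\begin{corollary}\label{inverse}
For every $s>1$, there is a morphism $\gamma\colon\cP_s\to\cH$ in $\mCor_\ZZ$ such that:
\begin{enumerate}
\item $\varphi^*\gamma^*\colon G(\cH)\to G(\cH_s)$ is the canonical map;
\item $\gamma^*\varphi^*\colon G(\cP)\to G(\cP_s)$ agrees with the canonical map on the image of $\kappa^*$, for every morphism $\kappa\colon\cP\to\cQ$ to a movable pair.
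\end{enumerate}
\end{corollary}

\begin{proof}
The correspondence $\varphi^{-1}\colon\cP_s\dashrightarrow\cH$ is strict, so it is homotopic to a finite $\gamma$ by (M1).
Then $\gamma\circ\varphi$ is homotopic to the canonical morphism $\cH_s\to\cH$, and $\kappa\circ\varphi\circ\gamma$ is homotopic to $\kappa\colon\cP_s\to\cQ$.
Apply (M2) for $\cH$ and for $\cQ$.
\end{proof}

\section{Blow-up invariance}

For a cohomology theory with finite transfers $K$ and an SNC center $Z$, we write
\[
\delta_K(\cX,Z)=\Cone\bigl(K(\cX)\to K(\Bl_Z\cX)\bigr).
\]
This satisfies Mayer-Vietoris for elementary Nisnevich squares over $X$, and it is acyclic if $Z=\emptyset$.
Hence it satisfies \emph{excision}: an \'etale morphism $X'\to X$ which is an isomorphism over $Z$ induces a quasi-isomorphism on $\delta_K$.

The first lemma supplies the morphism $\kappa$ to which we apply Corollary \ref{inverse}\,(2).

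\begin{lemma}\label{kappa}
Put $\cQ=\cH_0(a,0,b)$ if $b>0$, and $\cQ=\cH_0(a,0,a)$ if $b=0$.
There is a morphism $\kappa\colon\cP\to\cQ$ in $\mCor_\ZZ$ such that, for every cohomology theory with finite transfers $K$ over $\ZZ$, the kernel of $\varphi^*\colon\mathrm{H}^iK(\cP)\to\mathrm{H}^iK(\cH)$ lies in the image of $\kappa^*$.
\end{lemma}

\begin{proof}
Let $Q=\PP^1\times\PP^1$, let $\tau$ exchange the factors, and consider the quotient map
\[
\sigma\colon Q\to\PP^2,\qquad([x_1:y_1],[x_2:y_2])\mapsto[x_1x_2:y_1y_2:x_1y_2+x_2y_1].
\]
It is finite locally free of degree $2$, and \'etale away from the diagonal.
We have $\sigma^{-1}(o)=q\sqcup\tau q$, where $q=\{x_1=y_2=0\}$.
We identify $\cQ$ with $(Q,D_Q)$, where
\[
D_Q=\begin{cases}a\{x_1=0\}+b\{y_2=0\}&(b>0),\\ a\{x_1=0\}+a\{x_2=0\}&(b=0).\end{cases}
\]
Since $D_Q\leq\sigma^*D_P$, the transpose $\kappa={}^t\sigma$ is a morphism $\cP\to\cQ$.
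The base change of $Q$ to $\Bl_o\PP^2$ is $\Bl_{q\sqcup\tau q}Q$, which maps to $\Bl_qQ$.
So $\kappa$ lifts to a morphism $\cH\to\Bl_q\cQ$ and induces
\[
\kappa^*\colon\delta_K(\cQ,q)\to\delta_K(\cP,o).
\]
By the long exact sequences of the cones, it suffices to show that this is a quasi-isomorphism.

Let $j\colon U\to Q$ be the open subscheme where $y_1$, $x_2$ and $x_1y_2-x_2y_1$ do not vanish.
It contains $q$ and misses $\tau q$, and $D_Q=\sigma^*D_P$ on $U$.
By excision, $j^*$ and $(\sigma j)^*$ are quasi-isomorphisms onto $\delta_K(\cU,q)$.
We have $\kappa\circ\sigma j=j+\tau j$.
The same identity holds on the blow-ups, since it can be checked on the interiors.
As $\tau j$ misses $q$, the map $(\tau j)^*$ factors through the acyclic complex $\delta_K(\cQ-q,\emptyset)$.
Therefore $(\sigma j)^*\kappa^*=j^*$ on cohomology, and the claim follows.
\end{proof}

\begin{lemma}\label{plane}
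Let $K$ be a cube invariant cohomology theory with finite transfers over $S$.
Then $K^-(\cP_S\otimes\cX)\to K^-(\cH_S\otimes\cX)$ is a quasi-isomorphism for every $\cX\in\mCor_S$, where the subscript $S$ denotes base change.
\end{lemma}

\begin{proof}
The formula $K_\cX(\cW)=K^-(\cW_S\otimes\cX)$ defines a cohomology theory with finite transfers over $\ZZ$.
It is left continuous by cofinality.
The presheaves $G^i=\mathrm{H}^iK_\cX$ satisfy \eqref{inv} by Lemma \ref{tame}.
Put $C_r=\delta_{K_\cX}(\cP_r,o)$, so that we have exact sequences
\[
G^i(\cP_r)\xrightarrow{\varphi^*}G^i(\cH_r)\to\mathrm{H}^iC_r\xrightarrow{\partial}G^{i+1}(\cP_r)\xrightarrow{\varphi^*}G^{i+1}(\cH_r).
\]
Let $r<r'<r''$ and $\xi\in\mathrm{H}^iC_r$.
We apply the preceding results with $(a,b)$ rescaled.
By Lemma \ref{kappa}, $\partial\xi$ comes from a pair which is movable by Proposition \ref{movable}.
By Corollary \ref{inverse}\,(2), its image in $G^{i+1}(\cP_{r'})$ is $\gamma^*\varphi^*\partial\xi=0$.
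Hence the image of $\xi$ in $\mathrm{H}^iC_{r'}$ comes from $G^i(\cH_{r'})$.
By Corollary \ref{inverse}\,(1), the map $G^i(\cH_{r'})\to G^i(\cH_{r''})$ factors through $\varphi^*$.
So $\xi$ maps to zero in $\mathrm{H}^iC_{r''}$.
It follows that $C_1\simeq\colim_{r<1}C_r$ is acyclic.
\end{proof}

\begin{theorem}\label{minus}
If $K$ is a cube invariant cohomology theory with finite transfers over $S$, then $K^-(\cX)\to K^-(\Bl_Z\cX)$ is a quasi-isomorphism for every SNC center $Z$.
\end{theorem}

\begin{proof}
By Mayer-Vietoris, we may assume that $X$ has a coordinate with $D_X=\sum a_i\dv(x_i)$, $Z=\{x_1=\dots=x_n=0\}$ and $a_1>0$.
We use induction on $n$.
For $n=1$, the blow-up is an isomorphism.

For $n=2$, we use the \'etale neighborhood of \cite[Lemma 8]{KS}.
Both $X$ and $\Aff^2\times Z$ are \'etale over $\Aff^d$.
In their fiber product, the locus $x_1=x_2=0$ is $Z\times_{\Aff^{d-2}}Z$.
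Removing the part of this locus outside the diagonal gives a common \'etale neighborhood of $Z\subset X$ and of $0\times Z\subset\Aff^2\times Z$.
By excision,
\[
\delta_{K^-}(\cX,Z)\simeq\delta_{K^-}(\cP_S\otimes\cZ,\,o\times Z),
\]
where $(a,b)=(a_1,a_2)$ and $\cZ=(Z,\sum_{i>2}a_i\dv(x_i))$.
This is acyclic by Lemma \ref{plane}.

For $n\geq3$, put $Z'=\{x_1=x_2=0\}$, and let $X'$ be the blow-up of $X$ along the product of the ideals of $Z$ and $Z'$.
It is the blow-up of $\Bl_ZX$ along the strict transform of $Z'$.
It is also the blow-up of $\Bl_{Z'}X$ along the inverse image of $Z$.
These two are SNC centers of codimension $2$ and $n-1$ respectively.
By induction, $K^-$ inverts $X'\to\Bl_ZX$, $X'\to\Bl_{Z'}X$ and $\Bl_{Z'}X\to X$.
Hence it inverts $\Bl_ZX\to X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $\delta_r\to\delta_s$ factors through $\delta_{K^-}(\cX_s,Z)$, which is acyclic by Theorem \ref{minus}.
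If $K$ is left continuous, then $\delta_1\simeq\delta_{K^-}(\cX,Z)$ is acyclic.
If $K$ is right continuous, then $\delta_1\simeq\holim_n\delta_{1+1/n}$.
The transition maps vanish on cohomology, so $\delta_1$ is acyclic by the Milnor exact sequence.
\end{proof}

\section{Examples}

In this section $S=\Spec k$ for a perfect field $k$.

\subsection{Cohomology of sheaves}
Let $\Lambda\in\{\ZZ,\QQ\}$.
A \emph{$\Lambda$-pair} is a pair whose modulus has coefficients in $\Lambda$.
The next lemma gives a Godement-type resolution which is defined on all $\QQ$-pairs, even when $\Lambda=\ZZ$.

\begin{lemma}\label{resolution}
Let $F$ be an additive presheaf on the full subcategory of $\Lambda$-pairs in $\mCor_k$, such that each $F_\cX$ is a Nisnevich sheaf.
There is a cohomology theory with finite transfers $K$ with $K(\cX)\simeq\RGamma(X,F_\cX)$ for all $\Lambda$-pairs $\cX$, compatibly with pullback along morphisms of total spaces.
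\end{lemma}

\begin{proof}
For a $\Lambda$-pair $\cW$ and a point $w\in W$, write $P_w$ for the Nisnevich stalk of a presheaf $P$.
For a divisible group $J$, define a presheaf on all of $\mCor_k$ by
\[
I_{w,J}(\cX)=\Hom\bigl(\mCor_k(-,\cX)_w,J\bigr).
\]

Let $U\to X$ be a Nisnevich covering.
By \cite[Proposition 6.12]{MVW}, the complex
\[
\dots\to\Cor_k(-,U\times_XU)\to\Cor_k(-,U)\to\Cor_k(-,X)\to0
\]
is exact on Nisnevich stalks.
Its value on any $W$ splits into a direct sum according to the image in $W\times X$ of an integral cycle, and the modulus condition depends only on this image.
So the subcomplex defined by the modulus condition is also exact on stalks.
Therefore any product of presheaves $I_{w,J}$ has exact augmented \v{C}ech complexes.
It is thus a sheaf without higher cohomology on every $X$.

Given an additive presheaf $P$ on $\Lambda$-pairs, choose embeddings $P_w\subset J_w$ into divisible groups, where $(\cW,w)$ runs over a set of representatives.
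The rule $\xi\mapsto(\alpha\mapsto\alpha^*\xi)$ defines a map $P\to\prod I_{w,J_w}$ on $\Lambda$-pairs which is injective on all stalks.
Applying this to $F$ and to the successive presheaf cokernels, we get a complex $K$ which is an acyclic resolution of $F_\cX$ for every $\Lambda$-pair $\cX$.

It remains to extend the differentials to $\QQ$-pairs.
For any $\cX\in\mCor_k$, let $h_\cX$ be the restriction of $\mCor_k(-,\cX)$ to $\Lambda$-pairs.
The above rule gives $\Hom(P,I_{w,J})=\Hom(P_w,J)$, since this holds for representable $P$ and both sides take colimits to limits.
Hence $K^i(\cX)=\Hom(h_\cX,K^i)$, and the differentials act on this group.
Each $K^i$ takes an elementary Nisnevich square to a short exact sequence, so $K$ is a cohomology theory with finite transfers.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corQ}]
Take $K$ as in Lemma \ref{resolution} with $\Lambda=\QQ$.
It is cube invariant by assumption.
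It is left continuous because Nisnevich cohomology commutes with filtered colimits.
Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corZ}]
Take $K$ as in Lemma \ref{resolution} with $\Lambda=\ZZ$; it is cube invariant.
Put $\cY=(Y,D_Y)$, and choose $s>1$ with $sD_Y\leq D_Y+|D_Y|$.
The map $K(\cY)\to K(Y,D_Y+|D_Y|)$ factors through $K^-(\cY_s)$, which is quasi-isomorphic to $K^-(\cX_s)$ by Theorem \ref{minus}.
This is compatible with \'etale base change on $X$.
So it suffices to show that the sheaf on $X$ associated to $\mathrm{H}^iK^-(\cX_s)=\colim_{r<s}\mathrm{H}^iK(\cX_r)$ vanishes for $i>0$.
By Lemma \ref{kummer}, after sheafification each transition map factors locally through $\mathrm{R}^if_*F_\cU$, for a finite morphism $f\colon U\to X$.
This sheaf is zero.
\end{proof}

\subsection{Sharpness}\label{sharp}

\begin{example}[Continuity]
We give a sheaf on $\MCor^\QQ$ which has cohomological cube invariance and affine vanishing, but whose cohomology is not blow-up invariant.
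It imitates the counterexample of \cite{RS} and works in every characteristic.

By \cite[Lemma 2.5]{Koi}, a sheaf on $\MCor^\QQ$ is obtained from increasing filtrations $\Fil_r\Omega^1(L)$ on the geometric henselian discrete valuation fields $L$, provided that $\Fil_0$ contains $\Omega^1(\cO_L)$ and that the trace of an extension of ramification index $e$ maps $\Fil_r$ into $\Fil_{r/e}$.
Its sections on $\cX$ are the forms on $X^\circ$ which lie in $\Fil_{v(D_X)}$ for every $\Spec\cO_L\to X$ with generic point in $X^\circ$.
For a uniformizer $t$, put
\[
\Fil_r\Omega^1(L)=\begin{cases}t^{-r/2}\,\Omega^1(\cO_L)&(r\in2\ZZ),\\ t^{-\lfloor r/2\rfloor}\,\Omega^1(\cO_L)(\log)&(r\notin2\ZZ).\end{cases}
\]
If $r/e\in2\ZZ$, the trace condition follows from the projection formula.
Otherwise, put $j=\lfloor r/2e\rfloor$.
Then $\Fil_r\Omega^1(L')\subset t^{-j-1}t'\,\Omega^1(\cO_{L'})(\log)$, and we use the inclusion $\Tr(t'\,\Omega^1(\cO_{L'})(\log))\subset t\,\Omega^1(\cO_L)(\log)$ of \cite[Lemma 4.3]{Koi}.

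For log-smooth $\cX$, the resulting sheaf is
\[
F_\cX=\Omega^1_X(\log D')(\lfloor D_X/2\rfloor),
\]
where $D'$ is the union of the components whose multiplicity is not in $2\ZZ$.
The inclusion $\subset$ is checked in codimension $1$.
Conversely, pull back a section of the right hand side to $\cO_L$, and put $r=v(D_X)$ and $j=v(\lfloor D_X/2\rfloor)$.
If the closed point maps into $D'$, the form lies in $t^{-j}\Omega^1(\cO_L)(\log)$ and $2j<r$.
Otherwise it lies in $t^{-j}\Omega^1(\cO_L)$ and $2j=r$.
In both cases it lies in $\Fil_r$.

Affine vanishing holds because $F_\cX$ is coherent.
Cohomological cube invariance follows from
\[
F_{\cX\otimes\bcube}\simeq\pr_1^*F_\cX\oplus\bigl(\cO_X(\lfloor D_X/2\rfloor)\boxtimes\cO(-1)\bigr).
\]
However, if $\cY$ is the blow-up of $(\Aff^2,2\{x=0\})$ at the origin, then $F_\cY\simeq\Omega^1_Y$, and $\mathrm{R}^1\varphi_*\Omega^1_Y\neq0$.
So $\delta_r$ itself can be nonzero in Theorem \ref{main}.
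\end{example}

\begin{example}[Transfers]
For $D_X=\sum a_iD_i$ with $a_i>0$, put
\[
F_\cX=\cO_X\Bigl(\sum(\lceil a_i\rceil-1)^2D_i\Bigr).
\]
If $a'\geq\sum e_ia_i>0$ with integers $e_i\geq0$, then $\lceil a'\rceil-1\geq\sum e_i(\lceil a_i\rceil-1)$, and hence $(\lceil a'\rceil-1)^2\geq\sum e_i(\lceil a_i\rceil-1)^2$.
So $F$ is functorial for morphisms of total spaces which satisfy the modulus condition.
It has all three properties in Theorem \ref{koizumi}, and its sections are blow-up invariant.
On the blow-up $\cY$ of $(\Aff^2,2\{xy=0\})$ at the origin, we have $F_\cY\simeq\cO_Y(7E)$.
The sheaf $\mathrm{R}^1\varphi_*\cO_Y(7E)$ surjects onto $\mathrm{H}^1(\PP^1,\cO(-7))\neq0$.
Thus the transfers cannot be omitted.
\end{example}

\begin{example}[Cube invariance]
The sheaf $\cX\mapsto\Omega^1(X)$ on $\mCor_k$ ignores the modulus.
The associated theory is left and right continuous, and the two restrictions from $X\times\PP^1$ to $X$ agree on cohomology.
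It is not invariant under the blow-up of a point on a surface.
Thus cube invariance cannot be weakened to the equality $i_0^*=i_1^*$.
\end{example}

\section{Relation to motives with modulus}

Koizumi-Miyazaki-Saito \cite[\S1.1]{KMS} define $\mathrm{mH}(S,\mathrm{Mod}_\ZZ)$ as the $\infty$-category of Nisnevich sheaves of complexes on log-smooth $\QQ$-modulus pairs which invert the projections $\cX\otimes\bcube\to\cX$ and the blow-ups along SNC centers.
They prove that its objects satisfy excision for smooth blow-up squares.
Since $K^-(X,\emptyset)=K(X,\emptyset)$, Lemma \ref{tame} and Theorem \ref{minus} give the following, with no continuity assumption.

\begin{corollary}
Let $K$ be a cube invariant cohomology theory with finite transfers over $S$.
Then $K^-$ is an object of $\mathrm{mH}(S,\mathrm{Mod}_\ZZ)$.
In particular, $X\mapsto K(X,\emptyset)$ sends smooth blow-up squares to homotopy cartesian squares.
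\end{corollary}

Finally, let $S=\Spec k$.
A \emph{modification} is a proper morphism of pairs $f\colon\cY\to\cX$ with $D_Y=f^*D_X$ which is an isomorphism over $X^\circ$.
Resolution of singularities in the sense of \cite[Definition 5.1]{Koi} holds in characteristic $0$.
It includes the condition that every modification of $\cX$ is dominated by a sequence of blow-ups along SNC centers.

\begin{corollary}\label{modifications}
If $k$ admits resolution of singularities, then Theorems \ref{main} and \ref{minus} hold for every modification of log-smooth pairs over $k$ in place of $\Bl_Z\cX\to\cX$.
\end{corollary}

\begin{proof}
Given a modification $f$, choose $g$ such that $fg$ is a sequence of blow-ups along SNC centers.
Then $g$ is a modification, so we can choose $h$ such that $gh$ is also such a sequence.
By Theorem \ref{minus}, $K^-$ inverts $fg$ and $gh$.
Hence it inverts $g$ and $f$.
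The rest follows as in the proof of Theorem \ref{main}.
\end{proof}

Our method does not decide whether the hypothesis on resolution can be removed from Corollary \ref{modifications}.

\end{document}
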